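# Fisher information, Fisher-Shannon information, and Bohr-like orbits in the degenerate levels of the quantum isotropic harmonic oscillator

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Fisher and Fisher-Shannon informations are minimized over all complex superpositions in an energy level of the isotropic harmonic oscillator, in any dimension $d\ge2$. We prove that the circular (Bohr-like) states minimize the Fisher information in every level. In every sufficiently high level, they are also the only minimizers of the Fisher-Shannon information. Among the three-dimensional orbitals $(n,l,m)$, this second property is proved for all levels.

---

The Fisher-Shannon information [1] and the LMC statistical complexity [2] have become standard descriptors of quantum probability densities [3–7]. Degenerate levels are a natural test for them, since such levels contain states of very different shapes with the same energy.

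Sañudo and López-Ruiz [3] evaluated both indicators on the orbitals $(n,l,m)$ of the three-dimensional oscillator. In the levels $2n+l=15$ and $30$, they found numerically that the smallest values occur at the highest $l$, and they related these orbitals to Bohr orbits. Other works give the Fisher information and the entropies of the orbitals in any dimension, with their Rydberg and high-dimensional limits [5–7]. Entropies of real superpositions in two dimensions are studied in [8]. We know of no proof of the minimum property.

The orbitals are only one basis of a level. The purpose of this note is to prove the minimum property of the Fisher-Shannon information and to extend it to all the states of the level.

We first fix the notation. The potential is $\lambda^2x^2/2$, with $x\in\mathbb R^d$ and $d\ge2$, in atomic units. The complex eigenspace of energy $\lambda(N+d/2)$ is denoted by $\mathcal E_N$. For a normalized $\Psi\in\mathcal E_N$ with density $\rho=|\Psi|^2$, put

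$$S=-\int\rho\log\rho,\qquad I=\int\frac{|\nabla\rho|^2}{\rho},\qquad P=\frac{e^{2S/d}}{2\pi e}\,I. \tag{1}$$

The momentum density is a dilation of $\rho$. As in [3], $P$ is therefore the same in both spaces and does not depend on $\lambda$.

A state is called *circular* if, up to a phase and an orthogonal change of coordinates, it is the normalization of $(x_1+ix_2)^Ne^{-\lambda x^2/2}$. Its Fisher-Shannon information is

$$P_N^c=d\,e^{2(N-w_N)/d}\sim d\left(\frac{2\pi N}{e}\right)^{1/d},\qquad w_N=N(H_N-\gamma)-\log N!, \tag{2}$$

where $H_N$ is the harmonic number and $\gamma$ is Euler's constant.

First, we show in Appendix A that, *for every $N$ and every normalized $\Psi\in\mathcal E_N$, the position and momentum Fisher informations satisfy*

$$I_r\ge2d\,\lambda,\qquad I_p\ge2d/\lambda, \tag{3}$$

*with equality for the circular states.*

In particular $I_rI_p\ge4d^2$. This relation was known for real wave functions [9] and for the orbitals [6]. It fails for general complex states, such as a spreading Gaussian packet. All the states of $\mathcal E_N$ have variance $V=(N+d/2)/\lambda$. So the circular states also minimize the Cramér-Rao complexity $I_rV$ in every level, with value $d(2N+d)$.

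Second, we prove the main result in Appendices B–D. *For each $d\ge2$ there is an $N_0(d)$ such that, for $N\ge N_0(d)$, every normalized $\Psi\in\mathcal E_N$ satisfies*

$$P(\Psi)\ge P_N^c, \tag{4}$$

*with equality if and only if $\Psi$ is circular.*

An expansion in powers of $1/N$ could not decide this inequality. The level contains states that follow classical ellipses, and at fixed eccentricity their $P$ differs from $P_N^c$ by an exponentially small amount. The proof compares such terms directly.

Third, we show in Appendix E that, *for $d=3$ and every $N$, the minimum of $P$ over the orbitals with $2n+l=N$ is attained only at $n=0$, $l=|m|=N$.* That appendix also explains why the LMC complexity has no analogous property.

To conclude, the selection of Bohr-like orbits observed in [3] does not depend on the spherical basis. For the Fisher information it holds in every level. For the Fisher-Shannon information it holds, with uniqueness, in all but finitely many levels. The threshold $N_0(d)$ comes from a compactness argument and is not explicit. Whether (4) holds for all superpositions in the remaining levels is left open.

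## APPENDIX A: A monotone interpolation and the bound on $I$

From now on $\lambda=1$. We interpolate between the phase-space and position entropies. Gaussian interpolations of this kind are familiar from complex hypercontractivity [10].

Let $\mathcal F_d$ be the Bargmann space of entire functions of $w\in\mathbb C^d$, in which the monomials are orthogonal and $\|w^\nu\|^2=\nu!$. Inner products are antilinear in the first entry, and the dot product is bilinear. The number operator is $\mathcal N=w\cdot\partial$. The level $\mathcal E_N$ consists of the homogeneous polynomials $B$ of degree $N$.

For a complex symmetric matrix $\zeta$ with $\|\zeta\|\le1$, let $\mathbb E_\zeta$ denote the average over a centered Gaussian vector $z\in\mathbb C^d$ with

$$\mathbb E_\zeta\,z_j\bar z_k=\delta_{jk},\qquad \mathbb E_\zeta\,z_jz_k=\zeta_{jk}.$$

A scalar $\zeta$ means a multiple of the identity. Put $B_\zeta=e^{-\partial\cdot\zeta\partial/2}B$. Under $\mathbb E_\zeta$, the symbol $B$ always stands for $B_\zeta(z)$.

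Testing on exponentials gives $\mathbb E_\zeta\bar BG=\langle B,G\rangle$. The wave function of $B$ is $\Psi(x)=\pi^{-d/4}e^{-x^2/2}B_1(\sqrt2x)$. For $\|B\|=1$, define

$$W_B(\zeta)=\mathbb E_\zeta|B|^2\log|B|^2,\qquad M_B(\zeta)=\operatorname{Re}\mathbb E_\zeta\Big[\frac{\bar B}{B}\,\partial B\cdot\zeta\,\partial B\Big]. \tag{5}$$

Take $B\in\mathcal E_N$. At $\zeta=1$, the vector $z=\sqrt2x$ is real and standard. We have $\mathbb E_1|\partial B|^2=N$ and, by the virial theorem, $\mathbb E_1z^2|B|^2=2N+d$. Integration by parts then gives $\mathbb E_1z\cdot\nabla|B|^2=2N$. Expanding $I=2\,\mathbb E_1|B|^2\,|2\operatorname{Re}(\partial B/B)-z|^2$, and computing $S$ directly, we find

$$I=2d+4M_B(1),\qquad S=\tfrac d2\log(\pi e)+N-W_B(1). \tag{6}$$

Now let $\zeta$ be a scalar in the unit disc. Put

$$q=\partial B_\zeta\cdot\partial B_\zeta,\qquad \Phi(v)=(|v|^2+\epsilon)\log(|v|^2+\epsilon),\qquad F(\zeta)=\mathbb E_\zeta\Phi(B).$$

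For a fixed smooth function $f$, the Gaussian characteristic function gives Price's formula $\partial_\zeta\mathbb E_\zeta f=\frac12\mathbb E_\zeta\,\partial\cdot\partial f$. Also $\partial_\zeta B_\zeta=-\frac12\partial\cdot\partial B_\zeta$, and $B_\zeta$ and $q$ are holomorphic in $(\zeta,z)$. The terms containing $\partial\cdot\partial B$ or its conjugate therefore cancel, and

$$\partial_\zeta F=\tfrac12\mathbb E_\zeta[\Phi_{vv}(B)\,q],\qquad \partial_{\bar\zeta}\partial_\zeta F=\tfrac14\mathbb E_\zeta[\Phi_{vv\bar v\bar v}(B)\,|q|^2]. \tag{7}$$

Here

$$\Phi_{vv}=\frac{\bar v^2}{|v|^2+\epsilon},\qquad \Phi_{vv\bar v\bar v}=\frac{2\epsilon^2}{(|v|^2+\epsilon)^3}\ge0.$$

Thus $F$ is subharmonic. It is also radial, because $B_{e^{2i\theta}\zeta}(e^{i\theta}z)=e^{iN\theta}B_\zeta(z)$. Hence $sF'(s)=s\operatorname{Re}\mathbb E_s[\Phi_{vv}(B)q]$ is nondecreasing on $[0,1]$ and vanishes at $0$.

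Since $|\Phi_{vv}|\le1$ and $B_s(z)\ne0$ almost surely, dominated convergence allows $\epsilon\to0$. We obtain

$$M_B(s)\ \text{is nonnegative and nondecreasing on }[0,1],\qquad W_B(s)-W_B(0)=\int_0^sM_B(u)\frac{du}{u}. \tag{8}$$

Together with (6), this proves (3).

A circular state has $B=(a\cdot w)^N/\sqrt{N!}$, with $|a|=1$ and $a\cdot a=0$. Then $q=0$, so $M_B=0$ and $W_B(1)=W_B(0)=w_N$. This gives (2) and the equality in (3).

We also need an upper bound, obtained from a variant of an identity of Carlen [11]. For $s<1$, put $\alpha=(\bar z-sz)/(1-s^2)$, so that $\mathbb E_s[\alpha_kf]=\mathbb E_s[\partial_kf]$. Let $Y=\partial B-\alpha B$. Using $\langle B,\partial\cdot\partial B\rangle=0$, integration by parts gives

$$\mathbb E_s|Y|^2=\frac d{1-s^2},\qquad \mathbb E_s\Big[\frac{\bar B}BY\cdot Y\Big]=\mathbb E_s\Big[\frac{\bar B}Bq\Big]-\frac{d\,s}{1-s^2}.$$

It follows that

$$M_B(s)\le\frac{d\,s}{1-s}. \tag{9}$$

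The arguments of this appendix also apply when $d=1$.

## APPENDIX B: An averaged uncertainty relation

Let $\Theta$ be a random symmetric matrix with mean zero and $\|\Theta\|\le s<1$. We show that every unit vector $b$ of a Bargmann space satisfies

$$\operatorname{Av}_\Theta W_b(\Theta)\le\langle b,\mathcal Nb\rangle. \tag{10}$$

This belongs to the family of entropic uncertainty relations with Gaussian optimizers [12,13]. We give a direct proof.

For a polynomial $b$, we have $(\mathcal Nb)_\zeta=(z-\zeta\partial)\cdot\partial b_\zeta$. For $\|\zeta\|<1$, the rule $\mathbb E_\zeta[zf]=\mathbb E_\zeta[(\bar\partial+\zeta\partial)f]$ then gives

$$\operatorname{Re}\mathbb E_\zeta[\bar b\,(\mathcal Nb)\log|b|^2]=\mathbb E_\zeta[|\partial b|^2\log|b|^2]+\langle b,\mathcal Nb\rangle+M_b(\zeta). \tag{11}$$

Write $\mathbb E=\operatorname{Av}_\Theta\mathbb E_\Theta$. Among unit polynomials of degree at most a fixed integer, let $b$ maximize the left side of (10) minus the right side, with value $\Lambda$. On that space of polynomials, the function

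$$v\mapsto\mathbb E|v|^2\log|v|^2-\|v\|^2\log\|v\|^2-\langle v,(\mathcal N+\Lambda)v\rangle$$

has a maximum at $b$. It is $C^2$ there. Indeed, the second derivatives of $|v|^2\log|v|^2$ are only logarithmically singular, and $\log|v|$ is bounded in every Gaussian $L^p$, $p<\infty$, on compact sets of nonzero polynomials.

Put $\mathcal K(g,h)=\mathbb E[\bar gh\log|b|^2]-\langle g,(\mathcal N+\Lambda)h\rangle$. Along $b+\tau g$, with $\tau$ complex, the first derivative and the Laplacian in $\tau$ give

$$\mathcal K(b,g)=0,\qquad \mathcal K(g,g)+\|g\|^2-|\langle b,g\rangle|^2\le0. \tag{12}$$

We have $\sum_k\langle\partial_kb,\mathcal N\partial_kb\rangle=\langle b,\mathcal N(\mathcal N-1)b\rangle$. So (11) and $\mathcal K(b,\mathcal Nb)=0$ imply

$$\sum_k\mathcal K(\partial_kb,\partial_kb)=-\operatorname{Av}_\Theta M_b(\Theta).$$

Decompose $\partial_kb=c_kb+h_k$, with $h_k\perp b$. In $M_b(\Theta)$ the cross terms vanish, and the term $c\cdot\Theta c$ has mean zero. Summing the inequality in (12) over $g=\partial_kb$ yields

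$$\sum_k\|h_k\|^2\le\operatorname{Av}_\Theta M_b(\Theta)\le s\sum_k\|h_k\|^2.$$

Thus $\partial_kb=c_kb$ for all $k$. Since $b$ is a polynomial, it is constant, and $\Lambda=0$. Truncation of the Taylor series and Fatou's lemma extend (10) to all $b$.

## APPENDIX C: States near a classical ellipse

Here $0<s<1$ is fixed. The positive constants $C,c$ never depend on $N$ or on the state.

**Elliptic states.** For a unitary matrix $U$, write $B(w)=\tilde B(Uw)$ and $\Sigma=UU^T$. Then $W_B(s)=W_{\tilde B}(s\Sigma)$. With $w=(w_1,w')$, expand

$$\tilde B=\sum_{k=0}^Nb_k(w')\frac{w_1^{N-k}}{\sqrt{(N-k)!}},\qquad b=\sum_kb_k\in\mathcal F_{d-1},$$

where $b_k$ is homogeneous of degree $k$. The map $\tilde B\mapsto b$ is an isometry. We write $W(s;b)$ for $W_B(s)$, leaving $N$ and $\Sigma$ implicit.

The states with $b=1$ are called *elliptic*. They are the $SU(d)$ coherent states, and they are circular exactly when $\Sigma_{11}=0$. Put $\varepsilon(s)=W(s;1)-w_N$. Then $\varepsilon(s)=h(s|\Sigma_{11}|)$, where $h+w_N$ is the function $W$ of the one-variable state $w^N/\sqrt{N!}$.

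For that state and $0<u<1$, the zeros of $B_u$ are simple and equal to $\sqrt u\,y_j$, where the $y_j$ are the zeros of the Hermite polynomial $He_N$. Since $\Phi_{vv\bar v\bar v}\to\pi\delta_0$, formula (7) gives the planar Laplacian of the radial function $h$:

$$\mu(u)=\frac{u^{N-1}}{N!\sqrt{1-u^2}}\sum_jHe_N'(y_j)^2\,e^{-uy_j^2/(1+u)}.$$

By (8) and (9), $uh'(u)\to0$ at the origin. Hence $h(u)=\int_0^u\mu(v)\,v\log(u/v)\,dv$.

The Jacobi matrix of $He_N$ gives $y_j^2\le4(N-1)$, so

$$\frac{u\mu'(u)}{\mu(u)}\ge(N-1)\Big(\frac{1-u}{1+u}\Big)^2.$$

For fixed $0<s_1<s_2<1$, it follows that

$$0\le\varepsilon(s_1)\le e^{-c(N-1)}\varepsilon(s_2),\qquad \varepsilon(s_2)\le C,\qquad \varepsilon(s_2)=0\iff\Sigma_{11}=0. \tag{13}$$

The middle bound comes from (8) and (9).

**Phase-space densities.** For $\|\zeta\|<1$, let $\Omega_\zeta$ be the normalization of $e^{-w\cdot\bar\zeta w/2}$. Let $\mathcal D_\alpha B(w)=e^{\alpha\cdot w-|\alpha|^2/2}B(w-\bar\alpha)$ be the displacement operator. The reproducing formula gives

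$$\langle\mathcal D_\alpha\Omega_\zeta,B\rangle=\langle\mathcal D_\alpha\Omega_\zeta,1\rangle\,B_\zeta(\bar\alpha+\zeta\alpha). \tag{14}$$

Put $Q_\zeta[B](\alpha)=\pi^{-d}|\langle\mathcal D_\alpha\Omega_\zeta,B\rangle|^2$. Then $Q_\zeta[1]\propto e^{-|\alpha|^2-\operatorname{Re}\alpha\cdot\zeta\alpha}$. Under this density, $z=\bar\alpha+\zeta\alpha$ has the law that defines $\mathbb E_\zeta$.

The density $Q_\zeta[B]$ is the Wigner function convolved with a centered Gaussian. For unit $B$, its second moments therefore give

$$\int Q_\zeta[B]\log Q_\zeta[1]=\int Q_\zeta[1]\log Q_\zeta[1]-\langle B,\mathcal NB\rangle-\operatorname{Re}\langle B,\partial\cdot\zeta\partial B\rangle. \tag{15}$$

The left side is $-\infty$ if the energy is infinite. On $\mathcal E_N$ the last term vanishes. There, (14), (15) and $Q_\zeta[B]\le\pi^{-d}$ imply

$$W_B(s)\le N+C. \tag{16}$$

**The limit along the orbit.** Use the coordinates $\alpha=e^{i\theta}(\sqrt Ne_1+\beta)$, where $\beta=(\beta_1,\beta')\in(-\sqrt N,\infty)\times\mathbb C^{d-1}$. Put

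$$d\nu_N=(1+\beta_1/\sqrt N)\,d\theta\,d\beta,\qquad \omega=se^{2i\theta},\qquad T=\mathcal D_{\sqrt Ne_1},\qquad \chi=\mathcal D_\beta\Omega_{\omega\Sigma},$$

and define $A_N[b](\theta,\beta)=\pi^{-d/2}N^{1/4}\langle T\chi,\tilde B\rangle$.

Homogeneity gives $|A_N[b]|^2=\sqrt N\,Q_{s\Sigma}[\tilde B](\alpha)$, so $\int|A_N[b]|^2d\nu_N=\|b\|^2$. For unit $b$, (14) and (15) give

$$W(s;b)-W(s;1)=\int|A_N[b]|^2\log|A_N[b]|^2\,d\nu_N-L_N, \tag{17}$$

where $L_N$ is the same integral for $b=1$. We need two facts.

(i) $|A_N[b]|\le C\|b\|$ and $|A_N[1]|\le Ce^{-c|\beta|^2}$.

(ii) If $\Sigma_N\to\Sigma$ and $b^{(N)}\to b$ weakly in $\mathcal F_{d-1}$, then pointwise

$$A_N[b^{(N)}]\to A[b]:=2^{-1/4}\pi^{-d/2}\langle\chi^0,b\rangle,$$

where $\chi^0$ is the restriction of the wave function of $\chi$ to $x_1=0$.

To prove them, write the projection onto $\mathcal E_N$ as

$$\Pi_N=\frac1{2\pi\sqrt N}\int_{|u|\le\pi\sqrt N}e^{iu(\mathcal N-N)/\sqrt N}\,du. \tag{18}$$

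Up to a phase, the integrand rotates the center of a Gaussian by the angle $u/\sqrt N$ and preserves $\|\zeta\|$. Two normalized Gaussians with $\|\zeta\|\le s$ and centers $\alpha,\alpha'$ have overlap at most $e^{-c|\alpha-\alpha'|^2}$.

Hence $\|\Pi_NT\chi\|^2\le C/\sqrt N$ when $|\alpha|\ge\sqrt N/2$. For smaller $|\alpha|$, the operator $\mathcal N$ has mean at most $N/4+C$ and variance at most $CN$ in the state $T\chi$. Chebyshev's inequality then gives the same bound. This proves the first part of (i).

For the second part, $w_1^N/\sqrt{N!}$ is the normalization of $\Pi_NT1$, whose squared norm is asymptotic to $(2\pi N)^{-1/2}$. In (18), the centers to be compared are at distance at least $\max(|\beta|,\,2|u|/\pi-|\beta|)$. Integrating the overlap bound gives the claim.

For (ii), regard $v_N(\chi)=N^{1/4}\Pi_NT\chi$ as an element of $\mathcal F_{d-1}$. We have

$$T^{-1}(\mathcal N-N)T/\sqrt N=\sqrt2x_1+\mathcal N/\sqrt N,$$

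and the unitary group of this operator tends strongly to $e^{iu\sqrt2x_1}$. The overlap bound dominates the matrix elements in (18) by $Ce^{-cu^2}$. So, for Gaussians $\chi,\chi'$ with convergent parameters,

$$\langle v_N(\chi'),v_N(\chi)\rangle\to2^{-1/2}\langle\chi'^{\,0},\chi^0\rangle.$$

For $\chi'=e^{a\cdot w'}$, Stirling's formula and the bound $e^{-N}N^j/j!\le C/\sqrt N$ give $v_N(\chi')\to(2\pi)^{-1/4}e^{a\cdot w'}=2^{-1/4}\chi'^{\,0}$ in norm. These exponentials span a dense subspace, so $v_N(\chi)\to2^{-1/4}\chi^0$ weakly. Taking $\chi'=\chi$ shows that the norms converge too. The convergence is therefore strong, which proves (ii).

We now identify the limit. The wave function of $\Omega_{\omega\Sigma}$ is proportional to $e^{-x\cdot\bar\Gamma x/2}$, where $\Gamma=(1+\omega\Sigma)(1-\omega\Sigma)^{-1}$ has positive definite real part. Delete its first row and column to obtain $\Gamma'$, and put

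$$\Theta(\omega)=(\Gamma'-1)(\Gamma'+1)^{-1}.$$

This symmetric matrix is holomorphic for $|\omega|<1$, has norm less than one, and vanishes at $0$. On $|\omega|=s$ it has mean zero, and $\|\Theta\|\le s$ by Schwarz's lemma.

The restriction $\chi^0$ is a nonzero multiple of $\mathcal D_{\beta'+v}\Omega_\Theta$, for some $v=v(\theta,\beta_1)$. Hence $A[1]$ never vanishes, and

$$|A[b]|^2=\frac1{2\pi}\,p_\theta(\beta_1)\,Q_\Theta[b](\beta'+v),$$

where $p_\theta=\sqrt2\|\chi^0\|^2$ is a Gaussian probability density in $\beta_1$.

By (i), $L_N\to L=\int|A[1]|^2\log|A[1]|^2$, where the limiting integrals use $d\theta\,d\beta$. Formulas (14) and (15), in dimension $d-1$, give

$$\int|A[b]|^2=\|b\|^2,\qquad \int|A[b]|^2\log|A[1]|^2=L\|b\|^2-\langle b,\mathcal Nb\rangle,\qquad \int A[b]^2\,\frac{\overline{A[1]}}{A[1]}=b(0)^2. \tag{19}$$

The last integral is the average over $\theta$ of $\mathbb E_\Theta b^2$. For a polynomial $b$, this expectation is holomorphic in $\omega$, so its average is its value at $\omega=0$. The general case follows by continuity.

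As a consequence, for unit vectors $b^{(N)}$ and arbitrary $\Sigma_N$,

$$\sup_N\langle b^{(N)},\mathcal Nb^{(N)}\rangle<\infty\quad\Longrightarrow\quad\limsup\,[W(s;b^{(N)})-w_N]\le0. \tag{20}$$

Indeed, along subsequences $\Sigma_N$ converges and $b^{(N)}$ converges strongly to a unit vector $b$ of finite energy. Apply Fatou's lemma to $|A_N|^2\log(C^2/|A_N|^2)\ge0$. By (13), (17) and (19), the upper limit is at most $\operatorname{Av}_\Theta W_b(\Theta)-\langle b,\mathcal Nb\rangle$. This is nonpositive by (10).

## APPENDIX D: The minimum of $P$ over a whole level

We combine compactness with a local second variation, following the general pattern of Bianchi and Egnell [14]. Two published results are used.

*Koch and Tataru* [15]: for $2<p<2(d+3)/(d+1)$, every normalized $\Psi\in\mathcal E_N$ with $N\ge1$ satisfies $\|\Psi\|_p\le CN^{-(p-2)/(4p)}$.

*Lieb and Solovej* [16]: for a unit $B\in\mathcal E_N$, let $u_B(a)=N!\,|B(a)|^2\in[0,1]$ on the unit sphere of $\mathbb C^d$, with normalized measure. For every convex $f:[0,1]\to\mathbb R$, the elliptic states maximize $\int f(u_B)$.

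**Step 1: an asymptotic bound.** For fixed $0<s<1$, we claim that

$$\Lambda_N:=\max_{B\in\mathcal E_N,\ \|B\|=1}W_B(s)-w_N\to0. \tag{21}$$

The circular states show that $\Lambda_N\ge0$. Let $B$ be a maximizer, and put $X=\partial B/\sqrt N$. By (11), (9) and the nonnegativity of relative entropy,

$$W_B(s)\le1+C/N+\mathbb E_s|X|^2\log|X|^2.$$

Take an independent standard circular Gaussian vector $\xi\in\mathbb C^d$, and let $c_0=\operatorname{Av}|\xi_1|^2\log|\xi_1|^2$. Pointwise in $z$,

$$\operatorname{Av}_\xi|\xi\cdot X|^2\log|\xi\cdot X|^2=|X|^2\log|X|^2+c_0|X|^2.$$

The polynomial $\xi\cdot X$ belongs to $\mathcal E_{N-1}$. Its squared norm is distributed as $Z=\sum p_k|\xi_k|^2$, where $p_1\ge\dots\ge p_d$ are the eigenvalues of the matrix $\langle X_j,X_k\rangle$, and $\sum p_k=1$. Therefore

$$\mathbb E_s|X|^2\log|X|^2\le w_{N-1}+\Lambda_{N-1}-(c_0-\operatorname{Av}Z\log Z).$$

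The last bracket is a strictly concave continuous function on the simplex, and it vanishes at the vertices. It is thus at least $c(1-p_1)$.

Choose $U$ so that $\|\partial_1\tilde B\|^2=Np_1$. Then $\langle b,\mathcal Nb\rangle=N(1-p_1)$. Since $w_N-w_{N-1}=1+H_{N-1}-\gamma-\log N\ge1-1/N$, we obtain

$$\Lambda_N\le\Lambda_{N-1}+\frac{C-c\langle b,\mathcal Nb\rangle}{N}.$$

Consider the indices with $\Lambda_N\ge\Lambda_{N-1}-1/N$. There are infinitely many, because $\Lambda_N\ge0$ and $\sum1/N$ diverges. Along them $\langle b,\mathcal Nb\rangle$ is bounded, so $\Lambda_N\to0$ by (20). At every other index $\Lambda_N$ decreases. This proves (21).

**Step 2: a competitor is almost elliptic.** Consider states $B\in\mathcal E_N$ with $P\le P_N^c$, along a sequence $N\to\infty$. To prove (4) and its equality statement, it suffices to show that they are eventually circular.

Write $M=M_B(1)$. By (6),

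$$W_B(1)-w_N\ge\tfrac d2\log(1+2M/d). \tag{22}$$

Jensen's inequality and the Koch–Tataru bound give

$$S\ge-\frac2{p-2}\log\int|\Psi|^p\ge\tfrac12\log N-C.$$

So the left side of (22) is bounded above, and $M$ is bounded. The right side is then at least $2\eta M$, for some fixed $\eta>0$.

Put $s_1=e^{-\eta}$. By (8), $W_B(1)-W_B(s_1)\le\eta M$. Hence

$$W_B(s_1)-w_N\ge\eta M. \tag{23}$$

Now (21) forces $M\to0$. By (8) and (9),

$$W_B(1)-W_B(0)\le\int_0^1\min\Big(\frac Mu,\frac d{1-u}\Big)du\to0,$$

and so $W_B(0)\ge w_N-o(1)$.

Let $n_N=\dim\mathcal E_N$. Polar coordinates show that $n_N\int u_B=1$, and that $W_B(0)-n_N\int u_B\log u_B$ does not depend on $B$. For an integer $j\ge2$, the function $u\log u-u^j/[j(j-1)]$ is convex on $[0,1]$. The Lieb–Solovej theorem gives

$$(\max u_B)^{j-1}\ge n_N\int u_B^j\ge\frac{n_N}{n_{jN}}-j(j-1)\,[w_N-W_B(0)]\ge j^{1-d}-o(1).$$

Since $j$ is arbitrary, $\max u_B\to1$.

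This maximum is the largest squared overlap of $B$ with an elliptic state. Choose $U$ so that this elliptic state is $b=1$. Stationarity of the overlap removes the terms of degree one. Up to a phase, $B$ is then represented by

$$\frac{1+\delta g}{\sqrt{1+\delta^2}},\qquad 0\le\delta\to0,$$

where $\|g\|=1$ and $g$ has no terms of degree $0$ or $1$.

**Step 3: expansion at an elliptic state.** For any such $g$ and real $t$, define

$$\varphi_s(t)=(1+t^2)\Big[W\Big(s;\frac{1+tg}{\sqrt{1+t^2}}\Big)-W(s;1)\Big],\qquad \ell_s=\varphi_s'(0).$$

For fixed $0<s<1$, we claim that there is a $t_0\in(0,1]$ such that, for large $N$ and uniformly in $\Sigma$ and $g$,

$$\ell_st-Kt^2\le\varphi_s(t)\le\ell_st-\tfrac12t^2\qquad(|t|\le t_0),\qquad K=CN^2. \tag{24}$$

For the upper bound, put $a_t=A_N[1+tg]$. Differentiating (17), which is justified as in Appendix B, gives

$$\tfrac12\varphi_s''(t)=\int J_N\,d\nu_N-1+O(t^2),$$

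$$J_N=|A_N[g]|^2\big(\log|a_t|^2+2-L_N\big)+\operatorname{Re}\big(A_N[g]^2\,\bar a_t/a_t\big).$$

Take any sequence with $N\to\infty$ and $t\to0$. Pass to a subsequence along which $\Sigma$ converges and $g$ converges weakly to some $g_\infty$.

By (i), $|a_t|\le Ce^{-c|\beta|^2}+C|t|$. So $J_N$ is uniformly bounded above, and it is eventually nonpositive outside a fixed ball in $\beta$. Fatou's lemma, (ii) and (19) give

$$\limsup\int J_N\,d\nu_N\le2\|g_\infty\|^2-\langle g_\infty,\mathcal Ng_\infty\rangle\le0.$$

Thus $\varphi_s''\le-1$ for large $N$ and small $|t|$. This proves the upper bound.

For the lower bound, let $E,G\in\mathcal E_N$ correspond to $1,g$, and write $\mathbb E=\mathbb E_{s\Sigma}$. The nonnegativity of relative entropy gives

$$\varphi_s(t)\ge\ell_st+t^2\big(\mathbb E|G|^2\log|E|^2-W(s;1)\big).$$

Factor $E_{s\Sigma}=\prod_{j=1}^N(z_1-c_j)/\sqrt{N!}$. The variable $z_1$ has a uniformly bounded density. Jensen's inequality and (16) therefore give

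$$-\mathbb E|G|^2\log|z_1-c_j|\le W(s;g)+\log\mathbb E|z_1-c_j|^{-1}\le N+C.$$

Summing over $j$ proves the lower bound in (24). The same argument applies at $s=0$, where $\ell_0=0$ because $z'$ is circular and independent of $z_1$.

By (8), $W(s;\cdot)\ge W(0;\cdot)$. Hence

$$\ell_st+2\varepsilon(s)\ge\varphi_s(t)+(1+t^2)\varepsilon(s)\ge\varphi_0(t)\ge-Kt^2.$$

Take $t=\pm\sqrt{\varepsilon(s)/K}$, or let $t\to0$ if $\varepsilon(s)=0$. For large $N$ this yields

$$|\ell_s|\le3\sqrt{K\varepsilon(s)}. \tag{25}$$

**Step 4: exclusion of noncircular states.** Fix $s_2\in(s_1,1)$, write $\varepsilon_i=\varepsilon(s_i)$, and use one $K\ge1$ for both parameters.

By (24) and (25), $\varphi_{s_1}(\delta)\le9K\varepsilon_1-\delta^2/4$. Together with (23), this gives

$$\eta M+\tfrac14\delta^2\le W_B(s_1)-w_N+\tfrac14\delta^2\le11K\varepsilon_1. \tag{26}$$

From (8) we then get $W_B(s_2)-w_N\le W_B(s_1)-w_N+\eta M\le22K\varepsilon_1$. On the other hand, the lower bound in (24) gives

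$$(1+\delta^2)[W_B(s_2)-w_N]\ge\varepsilon_2-3\delta\sqrt{K\varepsilon_2}-K\delta^2\ge\tfrac12\varepsilon_2-6K\delta^2.$$

Combining these two estimates with (26) and (13),

$$\varepsilon_2\le CK^2\varepsilon_1\le CN^4e^{-cN}\varepsilon_2.$$

For large $N$ this forces $\varepsilon_2=0$. Then $\Sigma_{11}=0$ by (13), and $\delta=0$ by (26). The state is circular, and (4) is proved.

## APPENDIX E: The three-dimensional orbitals in every level

Let $d=3$ and $k=N-|m|$. The orbitals have $I=6+4k$ [5], and the circular ones are those with $k=0$. Put $\Delta_N=N-w_N$. We use the standard bounds

$$\log N!\le N\log N-N+\tfrac12\log(2\pi N)+\tfrac1{12N},\qquad H_N-\gamma\ge\log N+\tfrac1{2N}-\tfrac1{12N^2}.$$

For $N\ge1$ they give

$$(P_N^c)^3=27e^{2\Delta_N}\le\frac{54\pi}{e}Ne^{1/(3N)}\le\frac{54\pi}{e}(N+0.4). \tag{27}$$

In any dimension, the uncertainty relation $S_r+S_p\ge d\log(\pi e)$ of [12] gives $S\ge\frac d2\log(\pi e)$ for oscillator eigenfunctions.

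*Case $k=1$.* The orbital is a planar circular state of level $N-1$, multiplied by a one-dimensional eigenfunction. Thus $P^3\ge125e^{2\Delta_{N-1}}$. This exceeds $(P_N^c)^3$, because $\Delta_N-\Delta_{N-1}=\log N-H_{N-1}+\gamma\le\gamma$ and $27e^{2\gamma}<125$.

*Case $k\ge2$, $|m|\le2$.* Here $P^3\ge(3+2k)^3>63(k+2.4)$, which exceeds the right side of (27).

*Case $k\ge2$, $|m|\ge3$.* Let $\varrho$ be the distance to the axis, and let $\sigma(\varrho,x_3)=2\pi\varrho\rho$ be the meridional density. The standard radial and angular averages give

$$\langle\varrho^{-2}\rangle=\frac2{2l+1}\cdot\frac{2l+1}{2|m|}=\frac1{|m|}.$$

Since $\rho$ vanishes on the axis, $I(\sigma)=I+1/|m|$. By Jensen's inequality,

$$S=S(\sigma)+\langle\log2\pi\varrho\rangle\ge S(\sigma)+\log\big(2\pi\sqrt{|m|}\big).$$

The planar Stam inequality $e^{S(\sigma)}I(\sigma)\ge4\pi e$ [17] now gives

$$P^3\ge\frac{8\pi}{e}\,\frac{|m|\,I^3}{(I+1/|m|)^2}\ge\frac{8\pi}{e}\,(|m|I-2).$$

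This exceeds the right side of (27) if $16k|m|-3|m|-27k>18.8$. The left side of this condition is at least $21k-9\ge33$, which completes the proof.

Finally, consider the LMC complexity $e^S\int\rho^2$ of the orbitals. It is the product of a radial factor $R(n,l)$ and an angular factor, and the latter is at least $1$ by Jensen's inequality. Let $a_l$ be the minimum of the angular factor over $m$.

At fixed $n$ and as $l\to\infty$, the density of $(r^2-l)/\sqrt{2l}$ tends to the square of the $n$th Hermite function, with exponential domination. Evaluating the limits for $n=0$ and $n=1$ gives

$$\frac{R(1,N-2)}{R(0,N)}\to\tfrac32e^{\gamma-1}<0.99.$$

If the minimum occurred at $l=N$ in every sufficiently high level, then $a_N\le0.99\,a_{N-2}$ for all large $N$. This contradicts $a_N\ge1$. The LMC observation of [3] therefore fails in infinitely many levels.
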